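\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\m{{\mathfrak m}}
\def\e{{\varepsilon}}
\def\conv{\operatorname{conv}}
\def\Var{\operatorname{Var}}

\begin{document}

\title{Mixed volumes, mixed multiplicities and cut matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the matrices of mixed volumes $MV_n(K_i,K_j,C,\ldots,C)$ up to a factor which depends neither on the dimension nor on the number of polytopes, and only polylogarithmically on the number of vertices of the $K_i$. They are the cut matrices, whereas mixed multiplicities of ideals approximate every Lorentzian matrix. This yields dimension-free inequalities for mixed volumes which fail for mixed multiplicities. The main tool is a stability theorem: if the volume of $C+tK$ grows almost linearly in $t$, then $K$ is almost a segment.
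\end{abstract}

\maketitle

\section*{Introduction}

We start with the notation. The volume in $\RR^n$ is denoted by $V_n$. The {\it mixed volume} $MV_n$ is the symmetric, Minkowski additive function of $n$ polytopes with $MV_n(K,\ldots,K)=n!V_n(K)$. Let $k$ be an algebraically closed field and $\m$ the maximal graded ideal of $k[x_0,\ldots,x_n]$. For nonzero ideals $J_1,\ldots,J_n$ which are {\it equigenerated}, i.e.\ each generated by forms of a single degree, we consider the {\it mixed multiplicity}
$$e(J_1,\ldots,J_n):=e_{(0,1,\ldots,1)}(\m|J_1,\ldots,J_n).$$
These numbers are linked by the following result [TV, Corollary 2.5].\smallskip

\noindent{\bf Theorem of Trung and Verma.}
If $J_1,\ldots,J_n$ are equigenerated monomial ideals and $K_i$ is the convex hull of the exponents of the dehomogenized generators of $J_i$, then $e(J_1,\ldots,J_n)=MV_n(K_1,\ldots,K_n)$.\smallskip

Trung and Verma proposed to carry inequalities from one side to the other, and they asked for an Alexandrov-Fenchel inequality between mixed multiplicities [TV, Question 2.7]. A real symmetric matrix is called {\it Lorentzian} if it has non-negative entries and at most one positive eigenvalue. The Alexandrov-Fenchel inequality says that
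$$\big(MV_n(K_i,K_j,C_1,\ldots,C_{n-2})\big)_{i,j}$$
is always Lorentzian. When the {\it reference polytopes} $C_1,\ldots,C_{n-2}$ coincide, this goes back to Minkowski's quadratic inequality. The analogous statement is true for equigenerated ideals [Hu1], [BH]. Two problems now suggest themselves:

\begin{itemize}
\item Which Lorentzian matrices come from mixed volumes, if the dimension is allowed to be arbitrarily large?
\item Do mixed volumes and mixed multiplicities then satisfy the same inequalities?
\end{itemize}

In a fixed dimension, the search for all inequalities between mixed volumes was begun by Heine [He] and Shephard [Sh]. Averkov and Soprunov [AS] found Pl\"ucker-type inequalities in the plane. Folkerts [Fo] recently settled the planar case and gave an infinite complete system of inequalities in each dimension. These results do not tell us what survives as $n\to\infty$. Inequalities valid in all dimensions, such as those of [Sh] and [HMWX], hold for nef divisors as well and cannot separate the two theories.

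We will treat both problems for coinciding reference polytopes. Call $D$ a {\it cut matrix} with weights $a_1,\ldots,a_s\ge 0$ if
$$D_{ij}=a_ia_j\sum_{l}\lambda_l\big(p_{il}(1-p_{jl})+p_{jl}(1-p_{il})\big)$$
for finitely many $\lambda_l\ge0$ and $p_{il}\in[0,1]$. Outside the diagonal, the numbers $D_{ij}/a_ia_j$ are distances between points of $\ell_1$. Matrices of mixed areas in the plane have this form (see [Fo, Section 3]). Our main result says that this persists approximately in all dimensions. For $m\ge2$ put
$$\Lambda(m):=2^{31}\lceil\log_2m\rceil^4 .$$

\noindent{\bf Theorem \ref{main}.}
Let $C\subset\RR^n$ be an $n$-dimensional polytope, $n\ge2$. Let each of $K_1,\ldots,K_s$ be a Minkowski sum of polytopes with at most $m$ vertices. Then there is a cut matrix $D$ with the weights $a_i=MV_n(K_i,C,\ldots,C)$ such that, for all $i,j$,
$$D_{ij}\le MV_n(K_i,K_j,C,\ldots,C)\le\Lambda(m)D_{ij}.$$

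Conversely, every cut matrix is a limit of such matrices with $m=2$ (Proposition \ref{converse}). The picture for ideals is different. Every Lorentzian matrix is a limit of multiples of matrices $(e(J_i,J_j,\m,\ldots,\m))$ (Theorem \ref{ideals}). The latter fact adapts to polynomial rings a realization theorem of Huang, Huh, Micha\l ek, B.~Wang and S.~Wang [HHMWW]. Roughly speaking, mixed volumes behave like $\ell_1$-distances and mixed multiplicities like squares of Euclidean distances.

Hence inequalities for $\ell_1$-distances pass to mixed volumes. Here is an instance.\smallskip

\noindent{\bf Corollary \ref{polygon}.}
Let $C$ and $K_0,\ldots,K_s$ be as above, $s\ge2$. Put $M_{ij}=MV_n(K_i,K_j,C,\ldots,C)$ and assume that $M_{0i}>0$ for $i\ge1$. Then
$$\frac{M_{1s}}{M_{01}M_{0s}}\le4\Lambda(m)^3\sum_{i=1}^{s-1}\frac{M_{i,i+1}}{M_{0i}M_{0,i+1}}.$$

For mixed multiplicities no constant smaller than $s-1$ is possible. So, for large $s$, this inequality does not follow from any result which is valid for all nef divisors.

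When all $K_i$ are segments, Theorem \ref{main} is a short consequence of the reverse local Loomis-Whitney inequality of Alonso-Guti\'errez and Brazitikos [AB]. The real difficulty lies with polytopes $K$ for which $MV_n(K,K,C,\ldots,C)$ is small but not zero. We will show that they are close to segments, with bounds independent of $n$ and $C$ (Theorem \ref{chord}, Corollary \ref{stability}). The proof compares the inner parallel sets of $C+tK$ with respect to two random subpolytopes of $K$.

The first problem is not solved here in full. We do not know whether the factor $(\log m)^4$ is needed, and we have no description for distinct reference polytopes. We do prove that the answer in that case is different: the constant in Corollary \ref{polygon} must then grow like a power of $s$ (Theorem \ref{mixed}).

The paper has four sections. Section 1 is concerned with matrices of mixed multiplicities. Section 2 contains the stability theorem, and Section 3 the proof of the main result. The inequalities and the case of distinct reference polytopes are discussed in Section 4.

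\section{Mixed multiplicities and Lorentzian matrices}

The ideals of this section will come from blowing up many points of the plane. We need the following ampleness criterion, which is of a well-known type (compare [Ku]).

\begin{Lemma}\label{ample}
Let $L$ be an ample $\QQ$-divisor on a smooth projective surface and $c>0$ a rational number with $c^2<L^2$. For all large integers $r$, the divisor $L-\frac cr\sum E_j$ is ample on the blowup at $r^2$ general points with exceptional curves $E_j$.
\end{Lemma}

\begin{proof}
For $r\gg0$ there is an integer $\nu$ with $r/\sqrt{L^2}\le\nu<r/c$ such that $\nu L$ is very ample. Two general members of $|\nu L|$ meet transversally in $\nu^2L^2\ge r^2$ points. Blow up $r^2$ of these points. The two strict transforms have the class $\nu L-\sum E_j$ and no common component. So this class is nef.

The divisor $L-\frac cr\sum E_j$ is a positive combination of this class and $L$. Hence it is positive on every curve. Its square is $L^2-c^2>0$, and it is ample by Nakai's criterion. Since ampleness is open in families, it stays ample for general points.
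\end{proof}

\begin{Theorem}\label{ideals}
Let $n\ge2$. An $s\times s$ matrix is Lorentzian if and only if it is a limit of positive multiples of matrices $(e(J_i,J_j,\m,\ldots,\m))$, where $J_1,\ldots,J_s$ are equigenerated ideals of $k[x_0,\ldots,x_n]$.
\end{Theorem}

\begin{proof}
These mixed multiplicities are intersection numbers of nef divisors on an irreducible variety. So the matrices and their limits are Lorentzian ([Hu1], [BH, Theorem 4.6]).

Conversely, let $F(z_1,\ldots,z_s)$ be the quadratic form of a Lorentzian matrix. By the theorem of Perron and Frobenius, $F=\ell^2-\sum_{l=1}^sy_l^2$ for linear forms $\ell,y_l$, where $\ell$ has non-negative coefficients. After adding a small multiple of $\sum z_i$ to $\ell$, we may assume that $\ell$ and $F$ are positive at all basis vectors $e_i$. For large $b$, the identity
$$F=(1+sb^2)\ell^2-\frac12\sum_{l=1}^s\big((b\ell+y_l)^2+(b\ell-y_l)^2\big)$$
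shows that $F=c_0^2-c_1^2-\cdots-c_{2s}^2$, where the $c_l$ are linear forms with positive coefficients. By a further approximation we may take these coefficients rational, keeping $F(e_i)>0$.

Start with the divisors $c_0(e_i)H$ on $\PP^2$, where $H$ is a line. For $l=1,\ldots,2s$ apply Lemma \ref{ample} to the $i$th divisor with $c=c_l(e_i)$, using the same general points for all $i$. This is allowed because $F(e_i)>0$. We end up with a blowup of $\PP^2$ at a finite set $Z$ and ample $\QQ$-divisors $L_i$ on it with $(\sum z_iL_i)^2=F$.

Choose $\nu$ such that all $\nu L_i$ are very ample. The sections of $\nu L_i$ are forms of one degree in $x_0,x_1,x_2$ with zero set $Z$. Let $J_i$ be the ideal they generate in $k[x_0,\ldots,x_n]$. By [TV, Corollary 1.6], $e(J_i,J_j,\m,\ldots,\m)$ counts the common zeros, outside the zero set of $J_iJ_j$, of a general form of $J_i$, a general form of $J_j$ and $n-2$ general linear forms. The linear forms eliminate $x_3,\ldots,x_n$. General members of $|\nu L_i|$ and $|\nu L_j|$ meet transversally and away from the exceptional curves. Therefore the count is $\nu^2L_i\cdot L_j$.
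\end{proof}

\section{Polytopes of almost linear growth}

In this section and the next, $C\subset\RR^n$ is a polytope with $V_n(C)=1$, $n\ge2$. We refer to [Sc] for the basic properties of mixed volumes. Put
$$w(K):=\frac{MV_n(K,C,\ldots,C)}{(n-1)!},\qquad w(K,L):=\frac{MV_n(K,L,C,\ldots,C)}{(n-2)!}.$$
Let $y_1,\ldots,y_N$ be the outer normals of the facets of $C$, the length of $y_j$ being the area of its facet. Then $\sum y_j=0$ and $w(K)=\sum_jh_K(y_j)$, where $h_K$ is the support function of $K$. In particular,
\begin{equation}\label{norm}
\|u\|:=w([0,u])=\frac12\sum_j|\langle u,y_j\rangle|
\end{equation}
is a norm on $\RR^n$. For polytopes $K,L$ which are not points we set
$$\delta(K,L):=\frac{w(K,L)}{w(K)w(L)},\qquad\e(K):=\delta(K,K),\qquad\eta(K):=\max_{p,p'\in K}\frac{\|p-p'\|}{w(K)}.$$
As an argument of $w$ or $\delta$, a vector $u$ stands for the segment $[0,u]$.

\begin{Lemma}\label{hilbert}
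For polytopes $K,L,P$ which are not points we have\par
{\rm (a)} $\e(K)+\e(L)\le2\delta(K,L)\le4$,\par
{\rm (b)} $\sqrt{\delta(K,L)}\le\sqrt{\delta(K,P)}+\sqrt{\delta(P,L)}$.
\end{Lemma}

\begin{proof}
Extend $w$ to formal real linear combinations $X$ of $C,K,L,P$. By the Alexandrov-Fenchel inequality, the form $w(X,X)$ has only one positive eigenvalue. Hence $w(X,X)w(C,C)\le w(X,C)^2$. Since $w(C,C)=n(n-1)$ and $w(X,C)=(n-1)w(X)$, the form $w(X)^2-w(X,X)$ is positive semidefinite. So there are vectors $x_K,x_L,x_P$ in a Euclidean space with $\delta(K,L)=1-\langle x_K,x_L\rangle$, and likewise for all other pairs. They have length at most $1$, and
\begin{equation}\label{euclid}
2\delta(K,L)=\e(K)+\e(L)+|x_K-x_L|^2.
\end{equation}
Both assertions follow.
\end{proof}

For a polytope $B$ with interior points and a polytope $L$ let
$$B\ominus L:=\{x\mid x+L\subseteq B\}.$$
We shall need two classical estimates for the volume of this inner parallel set (compare [Sc, Chapter 7]).

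\begin{Lemma}\label{erosion}
Assume that $0\in L$. Then\par
{\rm (a)} $V_n(B\ominus L)\le\exp(w(B)-w(L)-n)$,\par
{\rm (b)} $V_n(B\ominus L)\ge V_n(B)-MV_n(L,B,\ldots,B)/(n-1)!$.
\end{Lemma}

\begin{proof}
(a) We may assume that $P=B\ominus L$ is not empty. From $P+L\subseteq B$ we get $w(P)\le w(B)-w(L)$. Minkowski's first inequality gives $V_n(P)\le(w(P)/n)^n\le\exp(w(P)-n)$.

(b) The polytope $P_r=B\ominus rL$ is defined by the inequalities $\langle x,y\rangle\le h_B(y)-rh_L(y)$, where $y$ runs through the unit facet normals of $B$. As long as $P_r$ has interior points,
$$-\frac{d}{dr}V_n(P_r)=\frac{MV_n(L,P_r,\ldots,P_r)}{(n-1)!}\le\frac{MV_n(L,B,\ldots,B)}{(n-1)!},$$
because $P_r\subseteq B$. Now integrate from $0$ to $1$. If $V_n(P_r)$ reaches $0$ earlier, the same integration shows that the right side of (b) is not positive.
\end{proof}

The volume of $C+tK$ is linear in $t$ if and only if $\e(K)=0$, that is, if and only if $K$ is a segment. The next theorem is a quantitative version of this fact. For $m\ge2$ put
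$$\theta:=2^{-15}\lceil\log_2m\rceil^{-4}.$$

\begin{Theorem}\label{chord}
Let $K$ be a polytope with at most $m$ vertices which is not a point. Then $\e(K)\ge\theta$ or $\eta(K)\ge\theta$.
\end{Theorem}

\begin{proof}
We may assume that $w(K)=1$ and $0\in K=\conv\{p_1,\ldots,p_m\}$. Put
$$r=\lceil\log_2m\rceil,\qquad\gamma=\frac1{4r},\qquad t=\frac{32}{\gamma^2},\qquad B=C+tK.$$
Then $\theta=\gamma^4/128$. Suppose that $\e=\e(K)$ and $\eta=\eta(K)$ are both less than $\theta$. In particular, $\e t\le\gamma/4$.

We first estimate $B$. Let $w_i$ be the mixed volume of $i$ copies of $K$ and $n-i$ copies of $C$, divided by $(n-i)!$. Then $V_n(B)=\sum w_it^i/i!$. By the Alexandrov-Fenchel inequality, the sequence $w_i$ is log-concave, and it is positive exactly for $i\le\dim K$. Since $w_0=w_1=1$ and $w_2=\e$, we get $w_i\le\e^{i-1}$ for $i\ge2$. Hence
\begin{equation}\label{volB}
t\le V_n(B)\le1+te^{\e t}\le4t.
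\end{equation}
For any polytope $T\subseteq K$, multilinearity and monotonicity give
\begin{equation}\label{surfB}
\frac{MV_n(T,B,\ldots,B)}{(n-1)!}\le w(T)+\sum_{i\ge1}w_{i+1}\frac{t^i}{i!}\le w(T)+2\e t\le w(T)+\frac\gamma2.
\end{equation}

Next we introduce random subpolytopes. For $S\subseteq\{1,\ldots,m\}$ let $K_S=\conv(\{0\}\cup\{p_a\mid a\in S\})$ and
$$f(S):=w(K_S)=\sum_j\max\big(\{0\}\cup\{\langle p_a,y_j\rangle\mid a\in S\}\big).$$
Deleting an element $a$ from $S$ lowers $f$ by at most $\|p_a\|\le\eta$. Moreover, the $j$th summand is lowered for at most one $a$. Thus
$$\sum_a\big(f(S)-f(S\setminus\{a\})\big)^2\le\eta f(S)\le\eta.$$
If the elements of $S$ are chosen independently, the Efron-Stein inequality [BLM, Theorem 3.1] bounds the variance of $f(S)$ by the expectation of the left side. So we have
\begin{equation}\label{var}
\Var f(S)\le\eta.
\end{equation}

Let $S_i$ be the random set which contains each element independently with probability $\pi_i=1-(1-1/m)^{2^i}$, and put $g_i=\EE f(S_i)$. The union of two independent copies of $S_i$ is distributed as $S_{i+1}$. Since $f(S)\le\eta|S|$, we have $g_0\le\eta<1/10$. Each summand of $f(S_r)$ takes its largest possible value with probability at least $\pi_r$. Hence $g_r\ge\pi_r\ge1-1/e>6/10$. Therefore,
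$$g_{i+1}-g_i\ge\frac1{2r}=2\gamma$$
for some $i<r$. Fix this $i$ and put $b=g_i+\gamma\le1$. Let $S,S'$ be independent copies of $S_i$ and
$$P_S:=B\ominus\frac tbK_S\subseteq B.$$

By Lemma \ref{erosion}(b), \eqref{volB} and \eqref{surfB},
\begin{equation}\label{first}
\EE V_n(P_S)\ge t-\frac tb\Big(g_i+\frac\gamma2\Big)=\frac{t\gamma}{2b}\ge\frac{t\gamma}2.
\end{equation}
On the other hand, $P_S\cap P_{S'}=P_{S\cup S'}$ because $B$ is convex. Since $w(B)=n+t$, Lemma \ref{erosion}(a) shows that this set has volume at most $1$ whenever $f(S\cup S')\ge b$. We have $\EE f(S\cup S')\ge b+\gamma$. By \eqref{var} and Chebyshev's inequality, the event $f(S\cup S')<b$ has probability at most $\eta/\gamma^2$. Hence
\begin{equation}\label{second}
\EE V_n(P_S\cap P_{S'})\le1+\frac{4t\eta}{\gamma^2}<2.
\end{equation}

Finally, let $\varphi(x)$ be the probability that $x\in P_S$. The left sides of \eqref{first} and \eqref{second} are the integrals of $\varphi$ and $\varphi^2$ over $B$. The Cauchy-Schwarz inequality now yields
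$$8t=\Big(\frac{t\gamma}2\Big)^2\le\Big(\int_B\varphi\Big)^2\le V_n(B)\int_B\varphi^2<8t,$$
a contradiction.
\end{proof}

For two segments, $w(u,v)$ is determined up to a constant by the norm \eqref{norm}. The lower bound below is a form of the reverse local Loomis-Whitney inequality [AB]. We include the short covariogram argument, which is in the spirit of Zhang [Zh]. Note that $w(u,v)$ does not change if a multiple of $u$ is added to $v$.

\begin{Lemma}\label{segments}
Let $\|u\|=1$ and $\rho=\min_{\lambda\in\RR}\|v-\lambda u\|$. Then $\rho/8\le w(u,v)\le2\rho$.
\end{Lemma}

\begin{proof}
We may assume that $\rho>0$. The upper bound follows from Lemma \ref{hilbert}(a). For the lower bound let $\pi$ be the projection along the plane spanned by $u,v$. Give this plane the measure $d\alpha\,d\beta$ in the coordinates $\alpha u+\beta v$, and give the quotient space the quotient measure. Then $\pi(C)$ has measure $w(u,v)$. Let $A(z)$ be the area of the fiber of $C$ over $z$. By the Cauchy-Schwarz inequality,
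$$1=\Big(\int A\Big)^2\le w(u,v)\int A^2=w(u,v)\iint V_n\big(C\ominus[0,\alpha u+\beta v]\big)\,d\alpha\,d\beta.$$
By Lemma \ref{erosion}(a), the last integrand is at most $\exp(-\|\alpha u+\beta v\|)$. The integral of this function is twice the area of the set $\{\|\alpha u+\beta v\|\le1\}$. This set lies in the strip $|\beta|\le1/\rho$ and meets each line $\beta=\text{const}$ in an interval of length at most $2$. So the integral is at most $8/\rho$.
\end{proof}

We can now say in which sense $K$ is almost a segment.

\begin{Corollary}\label{stability}
Let $K$ be as in Theorem \ref{chord}. Then $K\subseteq U+R$ for a segment $U$ and a polytope $R$ with
$$w(R)\le16\,\theta^{-2}\e(K)\,w(K).$$
\end{Corollary}

\begin{proof}
Let $w(K)=1$. If $\e(K)\ge\theta$, take $R=K$. Otherwise we may assume by Theorem \ref{chord} that $[0,\theta u]\subseteq K$ with $\|u\|=1$. Then $\kappa:=w(K,u)\le\e(K)/\theta$.

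For every vertex $p$ of $K$, Lemma \ref{segments} gives a point $p'\in p+\RR u$ with $\|p'\|\le8w(p,u)\le8\kappa$. Let $R$ be the convex hull of these points. Then $K\subseteq U+R$ for a segment $U$ parallel to $u$. We may assume that $R$ is not a point. We have $\eta(R)\le16\kappa/w(R)$. Since $R$ and $K$ have the same projection along $u$, we also have $w(R,u)=\kappa$, whence $\e(R)\le2\kappa/w(R)$ by Lemma \ref{hilbert}(a). Applying Theorem \ref{chord} to $R$ we get $w(R)\le16\kappa/\theta$.
\end{proof}

\section{Mixed volumes and cut matrices}

We first turn Lemma \ref{segments} into a statement about $\ell_1$-distances. For $u,v\in\RR^n$ put
$$d(u,v):=\frac14\sum_{j,l}\big|\langle u,y_j\rangle\langle u,y_l\rangle-\langle v,y_j\rangle\langle v,y_l\rangle\big|.$$

\begin{Lemma}\label{ell1}
If $\|u\|=\|v\|=1$, then $d(u,v)/32\le\delta(u,v)\le16\,d(u,v)$.
\end{Lemma}

\begin{proof}
Put $a=u-v$, $b=u+v$ and $\mu=\min\{\|a\|,\|b\|\}$. If $\|v-\lambda u\|=\rho$, then $|\lambda|$ differs from $1$ by at most $\rho$. So the number $\rho$ of Lemma \ref{segments} lies between $\mu/2$ and $\mu$, and
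$$\mu/16\le\delta(u,v)\le2\mu.$$
It remains to show that $\mu/8\le d(u,v)\le2\mu$. The identity $2(u\otimes u-v\otimes v)=a\otimes b+b\otimes a$ gives $d(u,v)\le\|a\|\|b\|\le2\mu$.

Consider the linear forms $\phi(x)=\frac12\sum c_j\langle x,y_j\rangle$ with $|c_j|\le1$. They satisfy
$$|\phi(a)\phi(b)|=|\phi(u)^2-\phi(v)^2|\le d(u,v).$$
Choose two of them with $\phi_1(a)=\|a\|$ and $\phi_2(b)=\|b\|$. If $|\phi_1(b)|\ge\|b\|/4$, take $\phi=\phi_1$. If $|\phi_2(a)|\ge\|a\|/4$, take $\phi=\phi_2$. Otherwise take $\phi=(\phi_1+\phi_2)/2$. In each case $|\phi(a)\phi(b)|\ge\|a\|\|b\|/8$. This is at least $\mu/8$ because $\|a\|+\|b\|\ge2$.
\end{proof}

\begin{Theorem}\label{main}
Let $C\subset\RR^n$ be an $n$-dimensional polytope, $n\ge2$. Let each of $K_1,\ldots,K_s$ be a Minkowski sum of polytopes with at most $m$ vertices. Then there is a cut matrix $D$ with the weights $a_i=MV_n(K_i,C,\ldots,C)$ such that, for all $i,j$,
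$$D_{ij}\le MV_n(K_i,K_j,C,\ldots,C)\le\Lambda(m)D_{ij}.$$
\end{Theorem}

\begin{proof}
Common positive factors can be absorbed into the coefficients $\lambda_l$ of a cut matrix. So we may assume that $V_n(C)=1$ and work with $w(K_i)$ and $w(K_i,K_j)$. Points may be discarded.

Suppose first that each $K_i$ has at most $m$ vertices. Put $b_i=2\e(K_i)/\theta$. We claim that there are vectors $u_i$ with
$$\|u_i\|=1,\qquad\delta(K_i,u_i)\le b_i.$$
If $\e(K_i)\ge\theta$, any unit vector will do by Lemma \ref{hilbert}(a). Otherwise, by Theorem \ref{chord}, $K_i$ contains a segment $U$ with $w(U)\ge\theta w(K_i)$. Since $w(K_i,U)\le w(K_i,K_i)$, we can take $u_i$ parallel to $U$.

Write $\delta_{ij}=\delta(K_i,K_j)$ and $G_{ij}=b_i+b_j+d(u_i,u_j)$, the case $i=j$ included. By Lemma \ref{hilbert}(b) and Lemma \ref{ell1},
$$\delta_{ij}\le3\big(b_i+b_j+\delta(u_i,u_j)\big)\le48\,G_{ij}.$$
Similarly, $\delta(u_i,u_j)\le3(b_i+b_j+\delta_{ij})$. Lemma \ref{hilbert}(a) gives $b_i+b_j\le4\delta_{ij}/\theta$. Therefore,
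$$G_{ij}\le32\big(b_i+b_j+\delta(u_i,u_j)\big)\le608\,\delta_{ij}/\theta.$$

We now compare $G$ with a cut matrix whose weights are all $1$. For real numbers $t_1,\ldots,t_s$, the matrix $(|t_i-t_j|)$ is such a matrix: use the indicator functions of the sets $\{i\mid t_i>t\}$, with the gaps between consecutive values as coefficients. Hence so is $(d(u_i,u_j))$. For small $\tau>0$, the single term with $p_i=\tau b_i$ and $\lambda=1/\tau$ equals $b_i+b_j-2\tau b_ib_j$, which lies between $(b_i+b_j)/2$ and $b_i+b_j$. So there is a cut matrix $G'$ with weights $1$ and $G_{ij}/2\le G'_{ij}\le G_{ij}$. Altogether,
$$\frac{\theta}{608}\,G'_{ij}\le\delta_{ij}\le96\,G'_{ij}.$$
Since $96\cdot608/\theta\le\Lambda(m)$, this proves the theorem in the present case.

In general, write $K_i=\sum_\nu K_{i\nu}$ and apply this case to the family of all summands. Let $p_{i\nu,l}$ be the numbers defining the resulting cut matrix. Add up the inequalities over the summands of $K_i$ and of $K_j$. This gives the assertion with
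$$p_{il}=\sum_\nu\frac{w(K_{i\nu})}{w(K_i)}\,p_{i\nu,l}.\qedhere$$
\end{proof}

No cut matrix can be left out of this description.

\begin{Proposition}\label{converse}
Every cut matrix is a limit of matrices $(MV_n(Z_i,Z_j,C,\ldots,C))$, where the $Z_i$ are Minkowski sums of segments and $C$ is a box.
\end{Proposition}

\begin{proof}
Let the matrix be given by $a_i$, $p_{il}$ and $\lambda_1,\ldots,\lambda_r>0$. Take $n=r+1$ and $C=\prod_{l=0}^r[0,c_l]$ with $c_l=1/\lambda_l$ for $l\ge1$. Up to a positive factor independent of $u$ and $v$, the mixed volume $MV_n([0,u],[0,v],C,\ldots,C)$ is
$$c_0\sum_{0\le j<l\le r}\frac{|u_jv_l-u_lv_j|}{c_jc_l}.$$
If $u_0=v_0=1$, this tends to $\sum_{l\ge1}\lambda_l|u_l-v_l|$ as $c_0\to0$. Let $Z_i$ be $a_i$ times the Minkowski average of the segments $[0,u]$, where $u_0=1$ and $u_l\in\{0,1\}$ equals $1$ with probability $p_{il}$. The assertion follows by bilinearity, after a common dilation of the $Z_i$.
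\end{proof}

By the theorem of Trung and Verma, the main result can be restated as follows.

\begin{Corollary}\label{monomial}
Let $I\subset k[x_0,\ldots,x_n]$ be an equigenerated monomial ideal of analytic spread $n+1$, for instance $I=\m$. Let each of $J_1,\ldots,J_s$ be a product of equigenerated monomial ideals with at most $m$ generators. Then there is a cut matrix $D$ with
$$D_{ij}\le e(J_i,J_j,I,\ldots,I)\le\Lambda(m)D_{ij}.$$
\end{Corollary}

\section{Dimension-free inequalities}

Let $D$ be a cut matrix with positive weights and put $d_{ij}=D_{ij}/a_ia_j$ for $i\ne j$. Let $X_l$ be the random set which contains each index $i$ independently with probability $p_{il}$. Then
\begin{equation}\label{cuts}
d_{ij}=\sum_l\lambda_l\operatorname{Prob}(X_l\text{ contains exactly one of }i,j).
\end{equation}
Thus $d$ inherits every linear inequality satisfied by cuts, in particular the triangle inequality. See [DL] for the theory of such inequalities. We give two applications. The last step in the first one is the usual estimate for the inversion of a metric space [BHX].

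\begin{Corollary}\label{polygon}
Let $C$ and $K_0,\ldots,K_s$ be as in Theorem \ref{main}, $s\ge2$. Put $M_{ij}=MV_n(K_i,K_j,C,\ldots,C)$ and assume that $M_{0i}>0$ for $i\ge1$. Then
\begin{equation}\label{ptolemy}
\frac{M_{1s}}{M_{01}M_{0s}}\le c\sum_{i=1}^{s-1}\frac{M_{i,i+1}}{M_{0i}M_{0,i+1}}
\end{equation}
with $c=4\Lambda(m)^3$.
\end{Corollary}

\begin{proof}
By Theorem \ref{main} it suffices to prove \eqref{ptolemy} with $c=4$ for a cut matrix. The weights cancel. So, with $\rho_i=d_{0i}$, we have to show that
$$\frac{d_{1s}}{\rho_1\rho_s}\le4\sigma,\qquad\sigma:=\sum_{i=1}^{s-1}\frac{d_{i,i+1}}{\rho_i\rho_{i+1}}.$$
We may assume that $\rho_1\le\rho_s$. If $\rho_i\le2\rho_1$ for all $i$, then $\sigma\ge d_{1s}/(4\rho_1^2)$, and we are done. Otherwise,
$$\sigma\ge\sum_{i=1}^{s-1}\Big|\frac1{\rho_i}-\frac1{\rho_{i+1}}\Big|\ge\frac1{2\rho_1},\qquad\text{while}\qquad\frac{d_{1s}}{\rho_1\rho_s}\le\frac{\rho_1+\rho_s}{\rho_1\rho_s}\le\frac2{\rho_1}.\qedhere$$
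\end{proof}

\noindent{\bf Example.}
Let $M_{00}=0$, $M_{0i}=1$ and $M_{ij}=(i-j)^2$ for $1\le i,j\le s$. This matrix is Lorentzian because its quadratic form is
$$2\Big(z_0+\sum_{i\ge1}i^2z_i\Big)\sum_{i\ge1}z_i-2\Big(\sum_{i\ge1}iz_i\Big)^2.$$
It satisfies \eqref{ptolemy} only for $c\ge s-1$. By Theorem \ref{ideals}, no smaller constant is valid for the mixed multiplicities $e(J_i,J_j,\m,\ldots,\m)$, whatever $n\ge2$ is.\smallskip

The second application is an inequality of Cheeger type. For a graph $G$ on $\{1,\ldots,s\}$ let $\phi(G)$ be the largest number such that every set $X$ of vertices is joined to its complement by at least $\phi(G)|X|(s-|X|)$ edges.

\begin{Corollary}\label{cheeger}
Let $C,K_1,\ldots,K_s$ be as in Theorem \ref{main}, with $s\ge2$ and all $MV_n(K_i,C,\ldots,C)$ equal to $1$. Put $M_{ij}=MV_n(K_i,K_j,C,\ldots,C)$. Then
$$\sum_{\{i,j\}\in G}M_{ij}\ge\frac{\phi(G)}{\Lambda(m)}\sum_{i<j}M_{ij}.$$
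\end{Corollary}

\begin{proof}
By \eqref{cuts}, we have $\sum_{\{i,j\}\in G}d_{ij}\ge\phi(G)\sum_{i<j}d_{ij}$. Now apply Theorem \ref{main}.
\end{proof}

\noindent{\bf Remark.}
By \eqref{euclid}, the Alexandrov-Fenchel inequality gives the same estimate with the factor $\lambda_2(G)/s$, where $\lambda_2(G)$ is the spectral gap of the Laplacian of $G$. For a cycle this factor has order $s^{-3}$, while $\phi(G)$ has order $s^{-2}$.\smallskip

It remains to see what happens for distinct reference polytopes. Already parallelograms produce matrices which are arbitrarily far from cut matrices.

\begin{Theorem}\label{mixed}
Let $s=3^r+1$. There are rational segments $K_0,\ldots,K_s$ and rational parallelograms $C_1,\ldots,C_{n-2}$ in some $\RR^n$ such that $M_{ij}=MV_n(K_i,K_j,C_1,\ldots,C_{n-2})$ satisfies \eqref{ptolemy} only for
$$c\ge(4/3)^r=(s-1)^{0.26\ldots}.$$
\end{Theorem}

\begin{proof}
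For given reference polytopes in $\RR^n$ write
$$q(x,y)=MV_n([0,x],[0,y],C_1,\ldots,C_{n-2}).$$
For $0\ne v\in\RR^n$, the {\it extension along $v$} is obtained by passing to $\RR^n\oplus\RR f$ and adding the reference polytope $[0,f]+[0,v]$. The new pairing is
\begin{equation}\label{extension}
q(x+\alpha f,y+\beta f)=q(x,y)+q(v,\beta x-\alpha y).
\end{equation}
Indeed, the summand $[0,f]$ contributes the first term, by projection along $f$. The summand $[0,v]$ contributes nothing if $\alpha=\beta=0$. If, say, $\alpha\ne0$, we may replace $y+\beta f$ by $y-(\beta/\alpha)x$. Then $[0,x+\alpha f]$ is the only argument outside $\RR^n$, and we get the second term. In particular, $q$ is unchanged on $\RR^n$.

Let $a,b,u_0\in\RR^n$ with $q(a,u_0)=q(b,u_0)=1$. Extend along $a$, then along $b$, with new basis vectors $f_1,f_2$. By \eqref{extension} we have $q(f_1,f_2)=q(a,b)$ and, for $x\in\RR^n$,
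$$q(f_1,x)=q(a,x),\qquad q(f_2,x)=q(b,x),\qquad q(f_2-f_1,x)=q(a,x)+q(b,x).$$
Extend once more along $(f_2-f_1)/2$, with new basis vector $f_3$. Put $a'=(f_1+f_3)/2$ and $b'=(f_2+f_3)/2$. Then \eqref{extension} gives
$$q(a',x)=\frac{3q(a,x)+q(b,x)}4,\qquad q(b',x)=\frac{q(a,x)+3q(b,x)}4,\qquad q(a',b')=\frac{q(a,b)}4.$$
Hence $q(a',u_0)=q(b',u_0)=1$ and
$$q(a,a')=q(a',b')=q(b',b)=q(a,b)/4.$$

Start in $\RR^2$ with $u_0=(0,1)$ and the chain $a=(1,0)$, $b=(1,1)$. Replace each link of the chain by three links as above, and do this $r$ times. We obtain a chain $u_1=a,u_2,\ldots,u_s=b$ with $q(u_0,u_i)=1$, $q(u_1,u_s)=1$ and $q(u_i,u_{i+1})=4^{-r}$. For $K_i=[0,u_i]$, the left side of \eqref{ptolemy} is $1$ and the sum on the right is $(3/4)^r$.
\end{proof}

We close with the two points left open by these results.

\begin{Question}
{\rm Does Theorem \ref{chord} hold with an absolute constant $\theta>0$? This would make the factor in Theorem \ref{main} independent of $m$. And is every Lorentzian matrix a limit of matrices $(MV_n(K_i,K_j,C_1,\ldots,C_{n-2}))$, if $n$ and the reference polytopes are arbitrary?}
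\end{Question}

\end{document}
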